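# Hidden Mechanisms Under Minimal Assumptions: One-Way Functions, Everlasting Secrecy, and Perfect Commitment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canetti, Fiat, and Gonczarowski showed that a designer can commit to a mechanism and run it verifiably while keeping it secret. Their theorem uses public-key assumptions and trusted public randomness, and both of its guarantees are computational. We show that for general-purpose description languages, one-way functions are necessary and sufficient, with the same messages and the same bound on total running time. The players' reports themselves select how the designer is audited. The same construction is perfectly hiding under the discrete-logarithm assumption. For arbitrary languages, we identify the exact assumption needed. We also strengthen the original theorem under its exact definitions, to a commitment that has zero error, binds unbounded designers, and needs no public randomness.

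## 1 Introduction

A seller who publishes her mechanism gains credibility and loses privacy. Buyers can check that truthful bidding is optimal and that the rules were followed, but they may also learn her costs. Canetti, Fiat, and Gonczarowski (2026), henceforth CFG, show that this loss is avoidable. In their *commit-and-run protocols*, the designer sends one message, the players report their types, and the designer announces an outcome with a second message. An accepted outcome comes from an individually rational (IR) and dominant-strategy incentive compatible (DSIC) mechanism that was fixed before the reports. The players learn nothing else about it.

CFG's general existence theorem is built on non-interactive zero-knowledge proofs, and it inherits three features from them. It rests on assumptions that are strong enough for public-key encryption. It needs a trusted random string. And its secrecy can expire, because a player who later acquires enough computing power can recover the mechanism from the first message. We ask which of these features belong to the problem itself, and find that each can be removed.

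Our main observation is that a commit-and-run protocol already contains a challenge to the designer, namely the reports. We let the reports, together with the mechanism's random bits, determine which parts of her commitment she must open. One set of openings reveals only the outcome. Any two different sets determine an IR and DSIC mechanism that explains every answer she can give. A designer may instead prepare to answer only one report profile. In that case it suffices to check that *some* IR and DSIC mechanism gives her outcome there, and this check involves no secret.

The check is easy for the languages that we call *ordinary*. These include general-purpose programming languages and all three of CFG's example languages. The following table summarizes our results.

| Result | Assumption | Languages | Designers bound | Secrecy against | Time bound |
|---|---|---|---|---|---|
| CFG | RSA, LWE, DDH with LPN, or pairings | all | bounded | bounded players | per step |
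| Theorem 5.1 | one-way functions (necessary) | ordinary | all | bounded players | total |
| Theorem 5.2(a) | discrete logarithm | ordinary | bounded | all players, zero error | total |
| Theorem 5.2(b) | LWE | all | bounded | all players | total |
| Theorem 5.3 | pairings; no public randomness | all | all, zero error | bounded players | per step |

The last column records our one departure from CFG's desiderata. They bound the running time of each of the two steps separately. Theorems 5.1 and 5.2 meet the sum of these bounds, but divide the work differently between the steps. Theorem 5.3 makes no such departure.

Theorem 5.4 gives the exact assumption for every language. It shows that extending Theorem 5.1 to all languages would yield non-interactive zero knowledge from one-way functions, which to our knowledge remains open.

### 1.1 Related Literature

The model is CFG's. Their illustrative examples are perfectly hiding, but use extra interaction, and their analysis enumerates the type space. Their general protocol cannot have everlasting secrecy, since their proof of commitment recovers the mechanism, inefficiently, from public messages alone.

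Substituting statistical zero-knowledge proofs into that protocol meets a known obstacle. The statements are chosen after the public string, and Pass (2013) rules out black-box proofs of such adaptive soundness from standard assumptions. Theorem 5.2 avoids this obstacle.

Commitments to functions are studied by Boneh, Nguyen, and Ozdemir (2021), using succinct zero-knowledge arguments, and by de Castro and Peikert (2023), using lattices. Recent work on certifying hidden systems and models also uses zero-knowledge proof systems (Berrang et al., 2026; Boyle, Kalai, and Kalai, 2026). These works do not seek the minimal assumption.

The components of our constructions are classical. Masked truth tables go back to Brassard, Chaum, and Crépeau (1988). Proofs whose statement arrives after the first message are due to Lapidot and Shamir (1990). Our envelope scheme is closest to the later protocols of Ciampi et al. (2016), Hazay and Venkitasubramaniam (2016), and Khurana, Ostrovsky, and Srinivasan (2018). Those protocols rely on a random challenge from the verifier, which CFG's model does not supply. The principle that one answer hides a secret while two expose it appears in the electronic cash of Chaum, Fiat, and Naor (1988).

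Theorem 5.3 adapts the two-copy technique of Naor and Yung (1990). It follows Badrinarayanan et al. (2016), Bitansky (2017), and Goyal et al. (2017) in using redundant commitments and witness indistinguishability to remove trusted setup.

## 2 Illustrative Examples

### 2.1 Illustrative Example 1: The Report as an Audit

A buyer has type $0$ or $1$. The seller's deterministic mechanism is a bit string $w$, and her only tool is a supply of sealed envelopes. She draws a uniform string $z^0$, sets $z^1=z^0\oplus w$, and prepares two packages. Package $b$ has an envelope containing $z^b$. For each string $v$ and report $t$, it also has an envelope containing the outcome of mechanism $z^b\oplus v$ at $t$, or the word "invalid" if that mechanism is not IR and DSIC.

On report $t$, the seller opens all of package $t$, and the buyer checks it. In the other package she opens only the envelope indexed by $(z^t,t)$, which gives the outcome. Since $z^t$ is uniform, the buyer learns only this outcome.

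If the seller can pass on both reports, then both packages are correct. Both outcomes then come from the single IR and DSIC mechanism $z^0\oplus z^1$.

### 2.2 Illustrative Example 2: A Seller with Only One Answer

A seller who can pass only on report $t$ may have put any outcome $x$ in the other package. The buyer therefore also checks that some IR and DSIC mechanism gives $x$ at $t$. If one does, the seller behaves exactly like a seller who committed to that mechanism and refuses to continue after other reports. No protocol can prevent such a refusal.

In deterministic auctions this check is simple, for any number of bidders. It asks whether every bidder weakly prefers $x$ to no trade at her reported type. Necessity follows from IR. For sufficiency, take the mechanism that implements $x$ if every bidder weakly prefers it to no trade, and implements no trade otherwise. This mechanism is IR and DSIC.

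The general construction replaces the exponentially large tables with circuits, and the envelopes with bit commitments.

## 3 Preliminaries

### 3.1 Standard Definitions

A *setting* consists of a finite set $T$ of type profiles, a finite set $X$ of outcomes, and the players' utilities. A mechanism with $n_r$ *run bits* is a map $M:T\times\{0,1\}^{n_r}\to X$. IR and DSIC are evaluated in expectation over uniform run bits. We call $q=(t,\rho_r)\in T\times\{0,1\}^{n_r}$ a *query*.

### 3.2 Languages and Specifications

A *language* is an interpreter that turns a description $A$ into a mechanism $M_A$. As in CFG, the setting and the language are fixed, and constants may depend on them.

A *specification* $\sigma=(L_a,n_r,R,L_p,B,\varepsilon)$ bounds, in order, the description length, the number of run bits, the mechanism's running time, the proof length, the adversary's power, and the error. We have $R\ge L_a$. We take $n_r\le R$, since further bits are never read. Write $N=L_a+L_p+R$, and let $\tilde O$ hide polylogarithmic factors.

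A description is *valid* if it obeys the first three bounds and describes an IR and DSIC mechanism. Only specifications with a valid description are considered. A *certified pair* $(A,P)$ is a valid description with a proof of validity of length at most $L_p$.

CFG assume that proofs are checked in linear time and that each run has a proof of length $O(R)$. The standard translation of such checks into circuits (Pippenger and Fischer, 1979; Gurevich and Shelah, 1989) gives circuits $\mathrm{Val}$ and $\mathrm{Run}$ with binary gates. They have sizes $\tilde O(L_a+L_p)$ and $\tilde O(R)$, can be built in that time, and satisfy the following.

- If $\mathrm{Val}(A,P)=1$, then $A$ is valid. If also $\mathrm{Run}(A,q,x,W)=1$, then $x=M_A(q)$.
- Certified pairs satisfy $\mathrm{Val}(A,P)=1$. For $x=M_A(q)$, a string $W$ with $\mathrm{Run}(A,q,x,W)=1$ can be computed in time $\tilde O(R)$.

Here strings are padded to fixed lengths, and $P$ and $W$ include any auxiliary bits that the translation needs.

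**Definition 3.1.** A language is *ordinary* if one of the following holds.

1. Every mechanism, with any number $n$ of run bits, has a description that computes it from the first $n$ run bits, in time independent of $n_r\ge n$.
2. There is a constant $n_0$ such that no description uses more than the first $n_0$ run bits.

A setting and language are *nontrivial* if some specification has two certified pairs whose mechanisms differ on some query.

## 4 The Framework

### 4.1 Commit-and-Run Protocols

A protocol proceeds as follows.

1. Nature publishes a uniform string $\rho_c$.
2. The designer publishes $D_c$ and keeps a private state $s$. The players run a deterministic commitment verifier.
3. The players report $t$, and nature publishes the run bits $\rho_r$.
4. The designer publishes an outcome $x$ and a message $D_r$. The players run a deterministic run verifier.

Message lengths are fixed by the protocol. A *playbook* prescribes the designer's behavior for each certified pair. A *catalog* assigns a protocol to each specification.

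We model a time-$B$ adversary as a randomized circuit with at most $B$ wires, counting the bits it reads and writes, and call it *$B$-bounded*. A designer strategy is $B$-bounded if both of its steps are.

CFG do not require catalogs to be uniform in $\sigma$. Accordingly, honest programs and cryptographic primitives may be nonuniform. Program length and the length of $\rho_c$ count toward running time. Our constructions add no nonuniformity beyond a security parameter and a constant number of bits.

### 4.2 Desiderata

CFG's desiderata are as follows.

**Implementing.** Under the playbook for $(A,P)$, both verifications always pass and $x=M_A(q)$.

**Committing.** For every $B$-bounded strategy there is a randomized *rule*, not necessarily efficient, that assigns a valid description $A$ to $\omega=(\rho_c,D_c,s)$, such that for every query $q$,
$$\mathrm{err}(q):=\Pr[\text{both verifications pass and }x\ne M_A(q)]\le\varepsilon .$$
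Such a rule is equivalent to CFG's mechanism-choice function together with its coupling.

**Hiding.** For any two certified pairs, no $B$-bounded distinguisher tells their distributions of $(\rho_c,D_c)$ apart with advantage above $\varepsilon$. The same holds for the full transcripts on any query at which the two outcomes agree.

**Unobtrusive.** The playbook and the verifier take time $\tilde O(L_a+L_p)\cdot\mathrm{subpoly}(B,1/\varepsilon)$ in the commitment step, and $\tilde O(R)\cdot\mathrm{subpoly}(B,1/\varepsilon)$ in the run step.

We add two definitions.

**Definition 4.1.** A catalog is *good* if it is implementing, committing, and hiding, and its total running time is $\tilde O(N)\cdot\mathrm{subpoly}(B,1/\varepsilon)$.

It is *perfectly hiding* if the distributions compared under hiding are identical.

It is *perfectly committing* if $\rho_c$ is empty and, for every $D_c$, there is a valid $A$ such that $x=M_A(q)$ whenever both verifications pass.

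The time bound of a good catalog coincides with CFG's whenever $L_a+L_p$ and $R$ are within polylogarithmic factors of each other.

**Definition 4.2.** An outcome $x$ is *attainable* at $q$ if $x=M_A(q)$ for some valid $A$. An *attainability argument* for $\sigma$ consists of a uniform public key, a one-message prover, and a deterministic verifier, with three properties.

- From a certified pair and $q$, the prover always produces an accepted proof for $(q,M_A(q))$.
- For each fixed $q$, a $B$-bounded prover produces an unattainable $x$ with an accepted proof with probability at most $\varepsilon$.
- For two certified pairs with the same outcome at $q$, a $B$-bounded distinguisher given the key and the proof has advantage at most $\varepsilon$.

An efficient test for attainability is such an argument, with an empty proof and no error.

## 5 General Existence Theorems

**Theorem 5.1 (The minimal assumption).** *Fix a nontrivial setting with an ordinary language. A good catalog exists if and only if one-way functions exist. In that case there is a good catalog that is committing against computationally unbounded designers.*

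**Theorem 5.2 (Everlasting secrecy).**

*(a) Fix a nontrivial setting with an ordinary language. A perfectly hiding good catalog exists if and only if perfectly hiding bit commitments exist. In particular, one exists under the discrete-logarithm assumption.*

*(b) Under the learning-with-errors (LWE) assumption, every setting and language has a good catalog that is hiding against computationally unbounded distinguishers.*

**Theorem 5.3 (Perfect commitment).** *The following are equivalent, and hold under the decisional linear assumption.*

*(i) Every setting and language has an implementing, hiding, unobtrusive, and perfectly committing catalog.*

*(ii) There exist keyless perfectly binding bit commitments, and keyless perfectly sound witness-indistinguishable proofs for NP.*

**Theorem 5.4 (Arbitrary languages).**

*(a) A nontrivial setting and language have a good catalog if and only if one-way functions exist and there are attainability arguments with running time $\tilde O(N)\cdot\mathrm{subpoly}(B,1/\varepsilon)$.*

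*(b) Allow running time $\mathrm{poly}(N)\cdot\mathrm{subpoly}(B,1/\varepsilon)$. Then every setting and language has an implementing, committing, and hiding catalog if and only if one-way functions exist and NP has non-interactive zero-knowledge arguments with a uniform key.*

Either guarantee can thus be made unconditional, but not both at once. The following quantifies a remark of CFG.

**Proposition 5.5.** *Suppose a specification has $\varepsilon<1/3$ and two certified pairs that differ on some query. Then no implementing protocol is both committing and hiding against unbounded adversaries.*

Appendix A states the cryptographic results that we use. Appendices B and C give the constructions, Appendix D gives the converses, and Appendix E assembles the proofs.

## 6 Discussion

The protocols of Theorems 5.1 and 5.2 perform all of their checks in the run step. A designer with an invalid mechanism is therefore caught after the reports, although before any outcome inconsistent with the committing guarantee is accepted. Each commitment is also for a single run, since answering two queries can reveal the mechanism. CFG's definitions permit both features. The protocol of Theorem 5.3 certifies validity already in the commitment step.

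The restriction to ordinary languages arises because the mechanism that explains the designer's behavior must have a short description in the given language. If it may be any IR and DSIC mechanism with $n_r$ run bits, then Theorems 5.1 and 5.2(a) hold for every language. One uses the same proofs with the test $(t,x)\in Y_n$ from Lemma B.4. In general that test is a table whose size depends on the setting. Section 2.2 shows that it can have a simple form.

We do not know whether one-way functions give CFG's per-step time bounds for ordinary languages.

## Appendix A: Tools from Cryptographic Theory

Primitives have a security parameter $\lambda$, run in polynomial time, and are secure against polynomial-size circuits. No subexponential hardness is assumed.

A *bit commitment* has a uniform public key and an algorithm $\mathrm{Com}(b;r)$. An *opening* is a pair $(b,r)$. Given the key, commitments to $0$ and to $1$ are indistinguishable (*hiding*), and it is hard to find a string with openings to both (*binding*).

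A *non-interactive argument* for NP has a uniform public key, a one-message prover, and a deterministic verifier. It is hard to produce an accepted proof of any fixed false statement. It is *witness indistinguishable* if proofs made from two witnesses for the same statement are indistinguishable. It is *zero knowledge* if the key and proof can be simulated without a witness, which implies witness indistinguishability. We take completeness to be perfect. A negligible error can be removed by sending the witness whenever the proof fails.

A primitive is *keyless* if its key is empty. *Perfectly binding* means that no double opening exists, and *perfectly sound* means that no false statement has an accepted proof.

We use the following results.

- **(F1)** One-way functions give bit commitments in which at most a $2^{-\lambda}$ fraction of keys admit a double opening (Naor, 1991; Håstad et al., 1999). Bit commitments imply one-way functions (Impagliazzo and Luby, 1989).
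- **(F2)** The discrete-logarithm assumption in prime-order groups gives perfectly hiding bit commitments (Pedersen, 1991). As in CFG's examples, the key is read as random generators, and exponents are drawn exactly uniformly.
- **(F3)** The decisional linear assumption, in verifiable bilinear groups, gives both primitives in Theorem 5.3(ii), with uniform algorithms (Groth, Ostrovsky, and Sahai, 2012).
- **(F4)** LWE gives statistically hiding bit commitments (Peikert, Vaikuntanathan, and Waters, 2008) and statistical zero-knowledge non-interactive arguments for NP (Waters, Wee, and Wu, 2025). Each has a second key distribution that is indistinguishable from uniform. Under it, except with negligible probability, there is no double opening, or respectively no accepted proof of a false statement.
- **(F5)** One-way functions and witness-indistinguishable non-interactive arguments for NP give zero-knowledge ones (Feige, Lapidot, and Shamir, 1999).

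**Lemma A.1.** *Fix finitely many secure primitives and a constant $c$. There is a choice of $\lambda\ge\log_2(4/\varepsilon)$, subpolynomial in $B$ and $1/\varepsilon$, at which circuits of size $(B/\varepsilon)\lambda^c$ have advantage at most $\delta:=\varepsilon/(64B)$ against each primitive.*

*Proof.* Let $K=64B/\varepsilon$. For every $d$ there is a $\lambda_d$ such that, for all $\lambda\ge\lambda_d$, circuits of size $\lambda^{d+c}$ have advantage at most $\lambda^{-d}$. The least suitable $\lambda$ is therefore at most $\max\{\lambda_d,\lceil K^{1/d}\rceil,\lceil\log_2K\rceil\}$, for every $d$. ∎

Below, $c$ is taken large enough to cover the reductions.

## Appendix B: The Audit Protocol

### B.1 Sealed Envelopes

Given a certified pair, the designer draws a uniform pad $U$ of the length of $W$ and sets $w=(A,P,U)$. For a public input $y=(q,x,\widehat W)$, define
$$F(w,y)=\mathrm{Val}(A,P)\wedge\mathrm{Run}(A,q,x,\widehat W\oplus U).$$
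This circuit has $\tilde O(N)$ binary gates.

**Packages.** A *package with share $z$*, where $|z|=|w|$, assigns a mask $r_u$ to each wire $u$ of $F$. The masks of the $w$-inputs are the bits of $z$. The masks of the $y$-inputs and of the output wire are $0$. All other masks are independent uniform bits.

For each gate $g$, with input wires $u,v$ and output wire $o$, the package has four table entries
$$\tau_g(a,b)=g(a\oplus r_u,\;b\oplus r_v)\oplus r_o,\qquad a,b\in\{0,1\}.\tag{1}$$
Each mask and each entry is sealed in its own envelope.

An *audit* opens the whole package. It checks (1) and checks that the prescribed masks are $0$. It reveals the share.

A *walk on $(z',y)$* labels the input wires with $z'$ and $y$. It then visits the gates in order. At each gate it opens the entry indexed by the two input labels, and uses that entry as the label of the gate's output wire. The walk succeeds if the final label is $1$.

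If a package with share $z$ would pass an audit, then (1) and induction give
$$\text{label of }u=\bigl(\text{value of }u\text{ in }F(z\oplus z',y)\bigr)\oplus r_u.\tag{2}$$
In particular, the final label is $F(z\oplus z',y)$.

**The scheme.** Fix a public map $e(q,x)\in\{0,1\}^k$, called the *tag*. For each $j\le k$, the designer draws a uniform $z_j^0$ and sets $z_j^1=z_j^0\oplus w$. She seals packages $\Pi_j^0$ and $\Pi_j^1$ with these shares.

To answer $q$, she announces $x=M_A(q)$ and $\widehat W=W\oplus U$. Let $e=e(q,x)$. For each $j$, she opens an audit of $\Pi_j^{e_j}$ and a walk through $\Pi_j^{1-e_j}$ on $(z_j^{e_j},y)$. The answer is *accepted* if all audits and walks succeed. By (2), honest answers are accepted.

**Lemma B.1 (One answer hides).** *The distribution of an honest answer, including the positions and contents of the opened envelopes, depends only on $(q,x)$.*

*Proof.* Condition on $w$. The audited shares are independent and uniform. Each audited package is a function of its share and fresh coins.

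Condition also on the audited packages. By (2), the gate labels in the walks are independent uniform bits, except that each final label is $1$. These labels, the audited shares, and $y$ determine the positions and contents opened by the walks.

So, given $w$, the distribution of the answer depends only on $y$. Finally, $\widehat W$ is uniform because $U$ is. ∎

Call answers *consistent* if they do not show any envelope with two different contents.

**Lemma B.2 (Two answers bind).** *Two consistent accepted answers with different tags determine a valid description $A$. Every accepted answer that is consistent with both, including those two, satisfies $x=M_A(q)$.*

*Proof.* Let $j$ be the first coordinate in which the tags differ. Between them, the two answers audit both $\Pi_j^0$ and $\Pi_j^1$. Write $z_j^0\oplus z_j^1=(A,P,U)$.

An accepted answer that is consistent with both reveals one of these shares and walks through the other package on it. By (2), $F((A,P,U),y)=1$ for that answer's $y$. Hence $A$ is valid and $x=M_A(q)$. ∎

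### B.2 From Envelopes to Bit Commitments

Fix a bit commitment, with $\lambda$ as in Lemma A.1. Fix an attainability argument for the specification with $(B,\varepsilon)$ replaced by $(2B,\varepsilon/4)$. Set
$$m=\lceil 8/\varepsilon\rceil,\qquad \kappa=\lceil\log_2(4m/\varepsilon)\rceil.$$
Encode queries and outcomes as bit strings of fixed length. The protocol is as follows.

- The string $\rho_c$ consists of the commitment key, the argument's key, and a uniform binary matrix $H$ with $\kappa$ rows. The tag is $e(q,x)=(Hq,x)$, with arithmetic modulo $2$.
- The message $D_c$ consists of an independent commitment to the content of each envelope. The commitment verifier always accepts.
- The message $D_r$ consists of $\widehat W$, the required openings, and an attainability proof for $(q,x)$. It has one slot per envelope, and unused slots are blank.
- The run verifier checks the openings, the audits, the walks, and the proof.

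**Proposition B.3.** *This protocol is implementing, hiding, and committing. Apart from the attainability argument, it runs in time $\tilde O(N)\cdot\mathrm{subpoly}(B,1/\varepsilon)$.*

*Proof.* **Implementing and running time.** Honest answers and honest attainability proofs are always accepted. There are $2k=O(1+\log(1/\varepsilon))$ packages. Each has $\tilde O(N)$ envelopes, and each envelope costs $\mathrm{poly}(\lambda)$. The matrix $H$ has $O(\kappa R)$ entries.

**Hiding.** Fix two certified pairs with the same outcome at $q$. For a fixed pair, the attainability key and proof are independent of the rest of the transcript. Switching them from one pair to the other therefore changes the distinguisher's acceptance probability by at most $\varepsilon/4$.

For either pair, replace the unopened commitments by commitments to $0$. To bound the effect, condition on $H$, on $\widehat W$, and on all envelope contents. These are independent of the commitment key and coins, and they determine which envelopes are opened.

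The distinguisher reads data from at most $B$ envelopes. Switch the unopened ones among them one at a time. Each switch is an attack on the hiding of the bit commitment, of size $B\cdot\mathrm{poly}(\lambda)$. The total effect is at most $B\delta$.

After this replacement, Lemma B.1 shows that the two pairs give identical distributions. The advantage is thus at most $\varepsilon/4+2B\delta\le\varepsilon$. For the commitment step alone, replace all commitments in the same way.

**Committing.** Fix a $B$-bounded strategy. As the rule varies, the vectors $(\mathrm{err}(q))_q$ form a bounded convex set in a finite-dimensional space. Let
$$\beta=\frac{3\varepsilon}{4}+\frac{2}{m+1}<\varepsilon.$$
By the minimax theorem, applied to the closure of this set, it suffices to prove the following. For every distribution $\nu$ on queries, some rule has $\mathbb E_{q\sim\nu}\,\mathrm{err}(q)\le\beta$.

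Fix $\nu$. Given $\omega$, a *trial* draws $q\sim\nu$ and runs the designer's run strategy with fresh coins. It is accepted if the run verifier passes. Our rule performs trials $1,\dots,m$ and proceeds as follows.

1. If the accepted trials are consistent and carry at least two tags, it applies Lemma B.2 to the first pair with different tags.
2. If the accepted trials carry exactly one tag, and the first of them has an attainable outcome, it outputs a valid description that gives this outcome at that trial's query.
3. Otherwise, it outputs any valid description.

Regard the real run as trial $0$. Given $\omega$, trials $0,\dots,m$ are independent and identically distributed. We bound four bad events.

*(E1) Two accepted trials are inconsistent.* This yields a double opening. By averaging, fix the queries and all randomness other than the commitment key, so that $\nu$ need not be efficiently samplable. Running the trials and scanning their slots then takes a circuit of size $O(mB)\cdot\mathrm{poly}(\lambda)$. Hence this event has probability at most $\delta\le\varepsilon/4$.

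*(E2) For some $i\ge1$, $q_i\ne q_0$ but $Hq_i=Hq_0$.* The queries are independent of $H$. The probability is therefore at most $m2^{-\kappa}\le\varepsilon/4$.

*(E3) Trial $0$ is accepted with an unattainable outcome.* Fix $q_0$ and all randomness other than the argument's key. The strategy becomes a $2B$-bounded prover, so the probability is at most $\varepsilon/4$.

*(E4) Trial $0$ is pivotal.* A trial is *pivotal* if it is accepted, no other accepted trial has its tag, and the other accepted trials carry at most one tag. If any trial is pivotal, then there are at most two accepted tags. Distinct pivotal trials have distinct tags, so at most two trials are pivotal. By symmetry, this event has probability at most $2/(m+1)$.

Suppose that none of these events occurs and that trial $0$ is accepted.

If the accepted trials among $1,\dots,m$ carry at least two tags, then case 1 applies. Lemma B.2 gives $x_0=M_A(q_0)$.

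Otherwise, since trial $0$ is not pivotal, they carry exactly one tag, and it is the tag of trial $0$. Let $i$ be the first of them. Equality of tags gives $x_i=x_0$ and $Hq_i=Hq_0$. Since (E2) fails, $q_i=q_0$. Since (E3) fails, this outcome is attainable. So case 2 applies, and again $x_0=M_A(q_0)$.

The average error is therefore at most $\beta$. ∎

### B.3 Testing Attainability

**Lemma B.4.** *For an ordinary language, attainability can be decided in time $\tilde O(R)$, given a constant number of bits that depend on $\sigma$.*

*Proof.* In case 2 of Definition 3.1, store the attainable triples of type profile, run-bit prefix, and outcome. This table has constant size.

Consider case 1. Let $Y_n$ be the set of pairs $(t,x)$ such that some IR and DSIC mechanism with $n$ run bits gives $x$ positive probability at $t$. A mechanism can ignore an extra bit, so $Y_n\subseteq Y_{n+1}$. Since $T\times X$ is finite, the sequence is constant from some $n_0$ on.

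There are finitely many mechanisms with at most $n_0$ run bits. Choose a description of each, and let $L_0$ bound their lengths and running times.

If $L_a<L_0$, there are fewer than $2^{L_0}$ valid descriptions. Store them, and run each one on $q$.

If $L_a\ge L_0$, then also $R\ge L_0$. Let $n=\min\{n_r,n_0\}$. We claim that $x$ is attainable at $(t,\rho_r)$ exactly when $(t,x)\in Y_n$.

Attainability gives $(t,x)\in Y_{n_r}=Y_n$. Conversely, let $M$ be IR and DSIC with $n$ run bits, and let $M(t,\rho^*)=x$. Let $\bar\rho$ be the first $n$ bits of $\rho_r$, and define
$$M'(t',\rho)=M(t',\rho\oplus\bar\rho\oplus\rho^*).$$
This mechanism has the same outcome distributions as $M$, so it is IR and DSIC. Its chosen description is valid and gives $x$ at $(t,\rho_r)$. ∎

## Appendix C: A Perfectly Committing Protocol

Write the conditions $\mathrm{Val}(A,P)=1$ and $\mathrm{Run}(A,q,x,W)=1$ as constraints. There is a variable for each bit of $A$, $P$, and $W$, and for each gate. There is one constraint for each gate, and one for each output. Each constraint involves at most three variables. The two systems share only the bits of $A$.

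Assume the primitives in Theorem 5.3(ii), with $\lambda$ as in Lemma A.1. The designer commits to a *selector* bit, set to $0$. She commits twice to each variable, forming *copy $0$* and *copy $1$*. For each constraint $\gamma$, she gives a witness-indistinguishable proof that at least one of the following holds.

- **(both)** In each copy, the commitments to the variables of $\gamma$ open to values that satisfy $\gamma$.
- **(sel)** The selector opens to some $b$, and in copy $b$ those commitments open to values that satisfy $\gamma$.

The playbook uses the (both) witness. The message $D_c$ holds the selector commitment, and the commitments and proofs for $\mathrm{Val}$. The message $D_r$ holds the remaining commitments and the proofs for $\mathrm{Run}$. Each verifier checks the proofs of its step.

**Proposition C.1.** *This catalog is implementing, unobtrusive, perfectly committing, and hiding.*

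*Proof.* **Implementing and unobtrusive.** Completeness is perfect, and each variable or constraint costs $\mathrm{poly}(\lambda)$. From the first step, the run step needs only the commitments to the selector and to $A$, with their openings. Since $L_a\le R$, both per-step bounds hold.

**Perfectly committing.** By perfect binding, each string opens to at most one bit. Call this bit its value, and use $0$ if there is no opening. Let $b$ be the selector's value.

By perfect soundness, each accepted proof implies that the values in copy $b$ satisfy its constraint, whichever alternative holds. So if the first verification passes, copy $b$ contains a valid description $A$, determined by $D_c$. If the second also passes, then $x=M_A(q)$. If the first fails, any valid $A$ will do.

**Hiding.** Fix two certified pairs with the same outcome at $q$. They give assignments $1$ and $2$ that satisfy the same constraints. Let $(i,j,b,\text{mode})$ be the transcript with assignment $i$ in copy $0$, assignment $j$ in copy $1$, selector $b$, and witnesses of the given mode. The two playbook transcripts are the ends of the chain
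$$\begin{aligned}
(1,1,0,\text{both})&\to(1,1,0,\text{sel})\to(1,2,0,\text{sel})\to(1,2,0,\text{both})\to(1,2,1,\text{both})\\
&\to(1,2,1,\text{sel})\to(2,2,1,\text{sel})\to(2,2,1,\text{both})\to(2,2,0,\text{both}).
\end{aligned}$$
The odd-numbered steps change only witnesses. The even-numbered steps change only commitments whose openings no witness uses.

The distinguisher reads at most $B$ commitments and proofs, and each proof concerns at most seven commitments. Its view can therefore be generated from at most $7B$ commitments and $B$ proofs. Each step splits into at most $7B$ single changes, each of which is an attack of size $B\cdot\mathrm{poly}(\lambda)$ on one of the primitives. The total advantage is at most $56B\delta\le\varepsilon$.

The same chain, restricted to $\mathrm{Val}$, handles the commitment step for any two certified pairs. ∎

## Appendix D: Necessity

Consider an implementing, committing, and hiding catalog. With $B=1/\varepsilon=K$, suppose that its running time is at most $\mathrm{poly}(N)\,g(K)$, where $g$ is subpolynomial. For large $\lambda$, let $K(\lambda)$ be the largest integer $K\le2^\lambda$ with $g(K)\le\lambda$. Then $K(\lambda)$ is superpolynomial. With this choice, the protocols run in time $\mathrm{poly}(N,\lambda)$ and have negligible error against all polynomial-size adversaries.

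**Lemma D.1.** *In a nontrivial setting and language, such a catalog gives a bit commitment. It is perfectly hiding if the catalog is. It is keyless and perfectly binding if the catalog is perfectly committing.*

*Proof.* Fix certified pairs $(A_0,P_0)$ and $(A_1,P_1)$ that differ at $q$. The key is $\rho_c$. Let $\mathrm{Com}(b;r)$ be the playbook's message $D_c$ for $(A_b,P_b)$ with coins $r$. Hiding, and perfect hiding, are inherited directly.

Suppose that an adversary finds a double opening with probability $p$. A designer can run this adversary, send the resulting $D_c$, and keep both private states. In the run step she draws a uniform $b$ and follows the playbook for $A_b$.

Whenever the adversary succeeds, both verifications pass for either $b$, because the protocol is implementing. Whatever description a rule assigns to $\omega$, it disagrees with her outcome at $q$ with probability at least $1/2$. Hence
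$$p\le2\varepsilon.\tag{3}$$
Under perfect commitment, the two accepted outcomes cannot coexist, so there is no double opening. ∎

**Lemma D.2.** *Such a catalog gives attainability arguments with the same asymptotic running time. If the catalog is perfectly committing, they are keyless and perfectly sound.*

*Proof.* Use the protocol with $B$ replaced by $2B$. The key is $\rho_c$, the proof is $(D_c,D_r)$, and the verifier runs both verifications. Completeness and indistinguishability follow from implementing and hiding.

A cheating prover for $q$ gives a designer who computes $(D_c,x,D_r)$ at once and releases $(x,D_r)$ later. An unattainable outcome disagrees with every valid description. The prover's success probability is therefore at most $\varepsilon$, and it is zero under perfect commitment. ∎

**The satisfiability language.** Take one player with one type, outcomes $\{0,1\}$, and zero utility, so that every mechanism is IR and DSIC. The interpreter reads the run bits as a Boolean circuit and the description as an assignment. It outputs $1$ if the assignment satisfies the circuit, and $0$ otherwise, including on malformed input.

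Let $L_a=n_r=\ell$, and let $R$ and $L_p$ be large enough polynomials in $\ell$. Every description of length at most $\ell$ is then valid, with a proof obtained by instantiating one general proof. This language is nontrivial, and outcome $1$ is attainable exactly at satisfiable circuits. Applied to it, Lemma D.2 gives witness-indistinguishable non-interactive arguments for NP.

## Appendix E: Proofs of the Results in Section 5

**Proof of Theorem 5.1.** Necessity follows from Lemma D.1 and (F1). For sufficiency, apply Proposition B.3 with the commitment of (F1) and the test of Lemma B.4.

The bound on the designer was used only for (E1) and (E3). Here (E1) requires a key that admits a double opening, which has probability at most $2^{-\lambda}\le\varepsilon/4$. Event (E3) is impossible. The guarantee therefore holds against every strategy. ∎

**Proof of Theorem 5.2.** (a) Necessity is Lemma D.1. For sufficiency, apply Proposition B.3 with a perfectly hiding commitment and the test of Lemma B.4. The attainability proof is empty, and replacing unopened commitments does not change their distribution. Hiding is therefore perfect, by Lemma B.1. The last claim follows from (F2).

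(b) If $N>B$, the requirement is degenerate, since no $B$-bounded strategy can write $N$ bits. Let $D_c$ be $N$ zeros, let $D_r$ be empty, and let both verifiers accept.

Suppose that $N\le B$. We build an attainability argument from (F4). The prover commits once to each variable of the constraints in Appendix C. For each constraint, she proves in zero knowledge, under an independent key, that its commitments open to satisfying values. This takes time $\tilde O(N)\cdot\mathrm{poly}(\lambda)$.

Simulating the proofs and then replacing the commitments shows that two certified pairs with the same outcome give statistically close distributions.

For soundness, fix $q$. The unattainable outcomes form a subset of the fixed set $X$ and can be hardwired, so successful cheating is efficiently recognizable. We may therefore switch the keys, one at a time, to their second distributions. After the switch, except with negligible probability, the commitments have unique values and accepted proofs force these values to satisfy all constraints. The outcome is then attainable.

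Use this argument and the commitment of (F4) in Proposition B.3. Against an unbounded distinguisher, carry out the hiding hybrids over all envelopes. In all of these steps, the number of hybrids is polynomial in $B/\varepsilon$. The computational reductions have size polynomial in $B/\varepsilon$ and $\lambda$. Apply Lemma A.1 with a large enough polynomial in $B/\varepsilon$ in place of $B$, noting that its proof also covers negligible statistical errors. This makes every error as small as required, with $\lambda$ subpolynomial. ∎

**Proof of Theorem 5.3.** Proposition C.1 shows that (ii) implies (i). For the converse, apply Lemmas D.1 and D.2 to the satisfiability language. The decisional linear assumption gives (ii), by (F3). ∎

**Proof of Theorem 5.4.** Part (a) follows from Proposition B.3, Lemmas D.1 and D.2, and (F1).

For necessity in (b), apply the same two lemmas to the satisfiability language, and then use (F1) and (F5).

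For sufficiency, use the zero-knowledge argument for the NP statement
$$\exists A,P,W:\quad \mathrm{Val}(A,P)=\mathrm{Run}(A,q,x,W)=1.$$
This statement is false when $x$ is unattainable. For a fixed $q$ there are only $|X|$ such statements, so a union bound gives the soundness in Definition 4.2. Zero knowledge gives indistinguishability. By the proof of Lemma A.1, a security parameter of $\max\{N,\mathrm{subpoly}(B,1/\varepsilon)\}$ suffices. Proposition B.3 then gives the catalog. ∎

**Proof of Proposition 5.5.** Consider the bit commitment in Lemma D.1. Hiding against unbounded distinguishers means that the two distributions of $(\rho_c,D_c)$ are within statistical distance $\varepsilon$. So, with probability at least $1-\varepsilon$, a commitment to $0$ also has an opening to $1$, and an unbounded adversary finds it. Inequality (3) gives $1-\varepsilon\le2\varepsilon$, which contradicts $\varepsilon<1/3$. ∎

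## References

- S. Badrinarayanan, V. Goyal, A. Jain, and A. Sahai. Verifiable functional encryption. *ASIACRYPT*, 2016.
- P. Berrang, M. Giacobbe, J. Swales, and X. Yang. Zero-knowledge model checking. arXiv:2605.00487, 2026.
- N. Bitansky. Verifiable random functions from non-interactive witness-indistinguishable proofs. *TCC*, 2017.
- D. Boneh, W. Nguyen, and A. Ozdemir. Efficient functional commitments: How to commit to private functions. Cryptology ePrint Archive 2021/1342, 2021.
- E. Boyle, A. T. Kalai, and Y. T. Kalai. Cryptography for secure cooperation among AI agents. arXiv:2612.06371, 2026.
- G. Brassard, D. Chaum, and C. Crépeau. Minimum disclosure proofs of knowledge. *JCSS*, 1988.
- R. Canetti, A. Fiat, and Y. A. Gonczarowski. Mechanism design without disclosure: Committing to and running hidden mechanisms. arXiv:2302.05590, version of June 2026.
- D. Chaum, A. Fiat, and M. Naor. Untraceable electronic cash. *CRYPTO*, 1988.
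- M. Ciampi, G. Persiano, A. Scafuro, L. Siniscalchi, and I. Visconti. Online/offline OR composition of Sigma protocols. *EUROCRYPT*, 2016.
- L. de Castro and C. Peikert. Functional commitments for all functions, with transparent setup and from SIS. *EUROCRYPT*, 2023.
- U. Feige, D. Lapidot, and A. Shamir. Multiple noninteractive zero knowledge proofs under general assumptions. *SIAM J. Computing*, 1999.
- R. Goyal, S. Hohenberger, V. Koppula, and B. Waters. A generic approach to constructing and proving verifiable random functions. *TCC*, 2017.
- J. Groth, R. Ostrovsky, and A. Sahai. New techniques for noninteractive zero-knowledge. *JACM*, 2012.
- Y. Gurevich and S. Shelah. Nearly linear time. *Logic at Botik*, 1989.
- J. Håstad, R. Impagliazzo, L. Levin, and M. Luby. A pseudorandom generator from any one-way function. *SIAM J. Computing*, 1999.
- C. Hazay and M. Venkitasubramaniam. On the power of secure two-party computation. *CRYPTO*, 2016.
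- R. Impagliazzo and M. Luby. One-way functions are essential for complexity based cryptography. *FOCS*, 1989.
- D. Khurana, R. Ostrovsky, and A. Srinivasan. Round optimal black-box "commit-and-prove." *TCC*, 2018.
- D. Lapidot and A. Shamir. Publicly verifiable non-interactive zero-knowledge proofs. *CRYPTO*, 1990.
- M. Naor. Bit commitment using pseudorandomness. *J. Cryptology*, 1991.
- M. Naor and M. Yung. Public-key cryptosystems provably secure against chosen ciphertext attacks. *STOC*, 1990.
- R. Pass. Unprovable security of perfect NIZK and non-interactive non-malleable commitments. *TCC*, 2013.
- T. Pedersen. Non-interactive and information-theoretic secure verifiable secret sharing. *CRYPTO*, 1991.
- C. Peikert, V. Vaikuntanathan, and B. Waters. A framework for efficient and composable oblivious transfer. *CRYPTO*, 2008.
- N. Pippenger and M. Fischer. Relations among complexity measures. *JACM*, 1979.
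- B. Waters, H. Wee, and D. J. Wu. New techniques for preimage sampling: Improved NIZKs and more from LWE. *EUROCRYPT*, 2025.
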